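\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dC}{\vec{C}}
\newcommand{\pa}[1]{\langle #1 \rangle}

\title{A short proof of the Franceti\'{c}--\v{S}ajna theorem\\ on the directed Oberwolfach problem\\ for complete symmetric equipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franceti\'{c} and \v{S}ajna determined, for a wide range of parameters, when the complete symmetric equipartite digraph $K_{n[m]}^*$ has a resolvable decomposition into directed $t$-cycles. We give a short proof of their theorem that uses no computer-generated data. The longest constructions of the original proof are replaced by a splitting of $K_{n[p]}^*$, for a prime $p\ge n$, into $p$ copies of the tensor product $\dC_p\times K_n^*$. Our proof also settles the case $n=6$, $t=3$ for all $m\ge 2$, which was open.
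\end{abstract}

\section{Introduction}

Ringel's Oberwolfach problem concerns decompositions of a complete graph into copies of a given 2-factor. When all cycles of the 2-factor have the same length, the answer is known \cite{AlsHag,ASSW,HofSch}. Liu extended it to the complete equipartite graph $K_{n[m]}$, which has $n$ parts with $m$ vertices each.

\begin{theo}[\cite{Liu}]\label{thm:Liu}
For $t\ge 3$ and $n\ge 2$, the graph $K_{n[m]}$ has a $C_t$-factorization exactly when $t\mid mn$, the degree $m(n-1)$ is even, $t$ is even if $n=2$, and $(m,n,t)$ is none of $(2,3,3)$, $(6,3,3)$, $(2,6,3)$, $(6,2,6)$.
\end{theo}

In the directed version, formulated in \cite{BurSaj}, every edge is replaced by two opposite arcs and the cycles are directed. For the complete symmetric digraph $K_n^*$, the uniform case was settled over a series of papers.

\begin{theo}[\cite{AdaBry,BenZha,BerGerSot,BurFraSaj,BurSaj,Lac,Til}]\label{thm:Kn}
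For $n,t\ge 2$, the digraph $K_n^*$ has a $\dC_t$-factorization exactly when $t\mid n$ and $(n,t)$ is none of $(4,4)$, $(6,3)$, $(6,6)$.
\end{theo}

For the complete symmetric equipartite digraph $K_{n[m]}^*$, Ng \cite{Ng} treated directed Hamilton cycles, and Bennett, Wei, and Zhu treated directed triangles.

\begin{theo}[\cite{BenWeiZhu}]\label{thm:BWZ}
Let $n\ge 3$ and $3\mid mn$. If $n=6$, assume also that $m$ has a prime divisor smaller than $17$. Then $K_{n[m]}^*$ has a $\dC_3$-factorization.
\end{theo}

Arbitrary cycle lengths were first studied by Franceti\'{c} and \v{S}ajna \cite{FraSaj}. We prove their main theorem in the following slightly stronger form.

\begin{theo}\label{thm:main}
Let $m,n,t\ge 2$ be integers, and suppose that at least one of the following holds:
\begin{enumerate}[(i)]
\item $m(n-1)$ is even;
\item $\gcd(n,t)>1$;
\item $n$ is divisible by $4$ or by $6$, and $\gcd(n,t)=1$.
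\end{enumerate}
Then $K_{n[m]}^*$ has a $\dC_t$-factorization if and only if $t\mid mn$ and, when $n=2$, the length $t$ is even.
\end{theo}

Theorem 1.5 of \cite{FraSaj} is the same statement with one more hypothesis in (ii): if $n=6$ and $\gcd(n,t)=3$, then $m$ must have a prime divisor at most $37$. We know of no other proof of that theorem.

Like the original proof, ours takes Theorems~\ref{thm:Liu}--\ref{thm:BWZ} as given. Everything else is proved here. The reduction to $n\in\{4,6,8\}$ and the use of starters with fixed points follow \cite{FraSaj}. The simplification lies in the cases that remain after this reduction.
\begin{itemize}
\item For $\gcd(n,t)=1$, the proof in \cite{FraSaj} builds long directed paths separately for $n=4,6,8$, in more than a dozen subcases. We use one linear change of coordinates (Lemma~\ref{lem:split}). It misses only three parameter sets, and these need two short starters.
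\item For $(n,\gcd(n,t))=(4,4)$ and $(6,6)$, one starter each serves all odd $m$ and all $t$. Changing three paths in the second starter handles $(6,3)$ with $t>3$.
\item For $n=6$ and $t=3$, the six computer-generated starters of \cite{FraSaj} are replaced by one formula, valid for all $m\ge 5$ coprime to $6$.
\end{itemize}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:tools} contains two general constructions. Section~\ref{sec:easy} collects the cases that follow quickly from known results. Sections~\ref{sec:coprime}--\ref{sec:six} deal with the others, and Section~\ref{sec:end} assembles the proof.

\section{Prerequisites}\label{sec:pre}

We write $\dC_t$ for the directed cycle of length $t\ge2$. A \emph{$\dC_t$-factor} of a digraph $D$ is a set of vertex-disjoint directed $t$-cycles covering $V(D)$. A \emph{$\dC_t$-factorization} is a partition of the arcs of $D$ into $\dC_t$-factors; this is the same as a resolvable decomposition into directed $t$-cycles. The undirected notions are analogous. We call the triple $(m,n,t)$ \emph{solvable} if $K_{n[m]}^*$ has a $\dC_t$-factorization.

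The directed cycle and the directed path through $v_1,\ldots,v_k$, in this order, are denoted by $[v_1,\ldots,v_k]$ and $\pa{v_1,\ldots,v_k}$, respectively. A path may consist of a single vertex.

The \emph{wreath product} $D\wr\bar K_s$ has vertex set $V(D)\times\ZZ_s$, with an arc from $(u,y)$ to $(v,y')$ whenever $(u,v)$ is an arc of $D$. Thus $K_{n[m]}^*\wr\bar K_s\cong K_{n[ms]}^*$. The \emph{tensor product} $\dC_t\times K_n^*$ has vertex set $\ZZ_t\times V(K_n^*)$, with an arc from $(j,x)$ to $(j+1,x')$ whenever $x\ne x'$.

\section{Two general constructions}\label{sec:tools}

The first construction enlarges the parts, and optionally the cycles. It is standard; see \cite[Section 4]{FraSaj} and the references there.

\begin{lemma}\label{lem:blow}
Let $(m,n,\ell)$ be solvable and let $r\mid s$. If $s$ is odd or $\ell$ is even, then $(ms,n,r\ell)$ is solvable.
\end{lemma}

\begin{proof}
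It is enough to find a $\dC_{r\ell}$-factorization of $\dC_\ell\wr\bar K_s$. Let $(a_0,\ldots,a_{\ell-1})$ be $(1,-1,\ldots,1,-1)$ if $\ell$ is even, and $(1,1,-2)$ followed by pairs $1,-1$ if $\ell$ is odd. The $a_j$ are units of $\ZZ_s$ with sum $0$. Put $b_0=s/r$, and $b_j=0$ for $j\ne0$. For $i\in\ZZ_s$, let $F_i$ consist of the arcs
$$(j,y)\to(j+1,\,y+a_ji+b_j),\qquad j\in\ZZ_\ell,\ y\in\ZZ_s.$$
Since each $a_j$ is a unit, the $F_i$ partition the arcs. Any $\ell$ consecutive arcs of $F_i$ add $s/r$ to the second coordinate, so every cycle of $F_i$ has length $r\ell$.
\end{proof}

The second construction is the rotational method used throughout \cite{FraSaj}, stated for an arbitrary abelian group. Let $G$ be an abelian group of order $(n-1)m$, with a subgroup $H$ of order $m$. The \emph{difference} of an arc $(u,v)$ on $G$ is $v-u$. A \emph{$(G,H)$-starter} is a collection of directed cycles and directed paths such that
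\begin{itemize}
\item every element of $G$ lies on exactly one of them, and
\item the differences of their arcs list the elements of $G\setminus H$, each exactly once.
\end{itemize}
The \emph{weight} of a path is its number of vertices plus one.

\begin{lemma}\label{lem:starter}
Suppose that a $(G,H)$-starter has only cycles of length $t$ (possibly none), and that its paths can be partitioned into classes of total weight $t$ each. Then $(m,n,t)$ is solvable.
\end{lemma}

\begin{proof}
The starter has $|G|$ vertices and $|G|-m$ arcs, so it has exactly $m$ paths. Take a set $X$ of $m$ new vertices, one for each path. Let the parts of $K_{n[m]}^*$ be $X$ and the cosets of $H$. Append to each path its own vertex of $X$, and then link the paths of each class cyclically into a directed $t$-cycle. Together with the cycles of the starter, this gives a $\dC_t$-factor $F$.

Let $G$ act on itself by translation and fix $X$ pointwise. By the condition on differences, each arc between distinct cosets of $H$ lies in exactly one translate of $F$. The same holds for each arc incident with $X$, because every vertex of $X$ has exactly one in-neighbour and one out-neighbour in $F$, both in $G$. Hence the translates of $F$ form a $\dC_t$-factorization.
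\end{proof}

\section{$\dC_t$-factorizations of $K_{n[m]}^*$: the easy cases}\label{sec:easy}

Here we argue essentially as in \cite[Sections 3 and 5]{FraSaj}.

\begin{prop}\label{pro:even}
Let $m,n,t\ge2$ with $t\mid mn$, and let $t$ be even if $n=2$. If $m(n-1)$ is even, then $(m,n,t)$ is solvable.
\end{prop}

\begin{proof}
If $t=2$, then Theorem~\ref{thm:Liu} decomposes $K_{n[m]}$ into Hamilton cycles of even length $mn$. Split each of them into two perfect matchings, and turn every edge into a directed 2-cycle.

If $t\ge3$, take a $C_t$-factorization from Theorem~\ref{thm:Liu} and use each factor twice, with opposite orientations. Of the four exceptional triples, the three with $t=3$ are solvable by Theorem~\ref{thm:BWZ}. The triple $(6,2,6)$ arises from the trivially solvable triple $(1,2,2)$ by Lemma~\ref{lem:blow} with $s=6$ and $r=3$.
\end{proof}

\begin{prop}\label{pro:gcd}
Let $m$ be odd, $t\mid mn$, and $g=\gcd(n,t)>1$. If $(n,g)$ is none of $(4,4)$, $(6,3)$, $(6,6)$, then $(m,n,t)$ is solvable.
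\end{prop}

\begin{proof}
The triple $(1,n,g)$ is solvable by Theorem~\ref{thm:Kn}. Since $t/g$ divides $m$, we may apply Lemma~\ref{lem:blow} with $s=m$ and $r=t/g$.
\end{proof}

\section{$\dC_t$-factorizations of $K_{n[m]}^*$ with $\gcd(n,t)=1$}\label{sec:coprime}

The essential triples in this case are $(p,n,p)$, where $p\ge5$ is prime and $n\in\{4,6,8\}$. The next lemma is the key to the section. It rests on the property of the multiplication table of $\ZZ_p$ that is classically used to construct orthogonal Latin squares.

\begin{lemma}\label{lem:split}
If $p\ge n$ is a prime, then $K_{n[p]}^*$ decomposes into $p$ spanning subdigraphs isomorphic to $\dC_p\times K_n^*$.
\end{lemma}

\begin{proof}
Identify $V(K_n^*)$ with a subset of $\ZZ_p$, and let the parts of $K_{n[p]}^*$ be the sets $\{x\}\times\ZZ_p$ for $x\in V(K_n^*)$. For $s\in\ZZ_p$, the bijection $(j,x)\mapsto(x,\,j+sx)$ carries the arcs of $\dC_p\times K_n^*$ onto the arcs $(x,y)\to(x',y')$ with $x\ne x'$ and
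$$y'-y=1+s(x'-x).$$
For each arc of $K_{n[p]}^*$, this equation has exactly one solution $s$.
\end{proof}

To factor the tensor product, we use arrays with prescribed row products. This is a familiar device in work on the Oberwolfach problem; see \cite{ASSW} and the row-sum matrices of \cite{BDPT}.

\begin{lemma}\label{lem:tensor}
If $n\in\{4,6,8\}$ and $t\ge5$ is odd, then $\dC_t\times K_n^*$ has a $\dC_t$-factorization.
\end{lemma}

\begin{proof}
Call a list of $n-1$ permutations of $V(K_n^*)$ \emph{complete} if, for all $x\ne x'$, exactly one of them maps $x$ to $x'$. It suffices to find an $(n-1)\times t$ array of permutations $\pi_{a,j}$ whose columns are complete and whose rows satisfy
$$\pi_{a,t-1}\circ\cdots\circ\pi_{a,1}\circ\pi_{a,0}={\rm id}.$$
Indeed, the arcs $(j,x)\to(j+1,\pi_{a,j}(x))$ then form a $\dC_t$-factor for each row $a$, and these factors partition the arcs. The inverses of a complete list again form a complete list. So we can lengthen an array by two columns, appending any complete list followed by its inverses. Hence an array with three or five columns is all we need.

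For $n=4$ and $n=8$, let $V(K_n^*)$ be the field of order $n$, and fix an element $\theta\ne0,1$. For each nonzero $a$, let row $a$ consist of the translations by $a$, $\theta a$, and $(1+\theta)a$.

For $n=6$, let $V(K_6^*)=\ZZ_5\cup\{\infty\}$. For $a\in\ZZ_5$, let $\alpha_a$ interchange $a$ and $\infty$, and map every other $x$ to $2x-a$. The list $\alpha_0,\ldots,\alpha_4$ is complete. If $\rho$ is the map $x\mapsto x+1$ fixing $\infty$, then $\alpha_a=\rho^a\alpha_0\rho^{-a}$, and $\rho\alpha_0$ is the 5-cycle $(\infty\;1\;3\;2\;0)$. Therefore
$$\alpha_1\alpha_2\alpha_3\alpha_4\alpha_0=(\rho\alpha_0)^5\rho^{-5}={\rm id}.$$
Conjugating by powers of $\rho$ shows that $\pi_{a,j}=\alpha_{a-j}$, for $a\in\ZZ_5$ and $0\le j\le4$, is a suitable array.
\end{proof}

These two lemmas leave only $(n,p)=(6,5)$, $(8,7)$, and $(8,5)$. In the first two of these, $n=p+1$.

\begin{lemma}\label{lem:parabola}
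For every odd prime $p$, the triple $(p,p+1,p)$ is solvable.
\end{lemma}

\begin{proof}
Let $G=\ZZ_p\times\ZZ_p$ and $H=\{0\}\times\ZZ_p$. Write the elements of $G$ as $v(x,c)=(x,x^2+c)$. The arc from $v(x,c)$ to $v(x+d,c')$ has difference $(d,\,2dx+d^2+c'-c)$. If $d\ne0$, $c$, and $c'$ are fixed and $x$ runs through $\ZZ_p$, this difference runs through $\{d\}\times\ZZ_p$.

Put $x_c=1+2+\cdots+c$. Take the cycle $[v(0,0),v(1,0),\ldots,v(p-1,0)]$ and the paths
$$\pa{v(a+x_1,1),\,v(a+x_2,2),\,\ldots,\,v(a+x_{p-1},p-1)},\qquad a\in\ZZ_p.$$
Their vertex sets partition $G$. The cycle supplies the differences with $d=1$, and the paths supply those with $d=2,\ldots,p-1$. Every path has weight $p$, so Lemma~\ref{lem:starter} applies.
\end{proof}

\begin{lemma}\label{lem:85}
The triple $(5,8,5)$ is solvable.
\end{lemma}

\begin{proof}
Let $G=\ZZ_{35}$ and $H=7G$. Take the following cycles and paths, together with the images of the three in the left half of the table under $x\mapsto-x$.
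$$\begin{array}{ll|ll}
 & \text{differences} & & \text{differences}\\ \hline
{[3,-14,5,-10,-7]} & -17,-16,-15,3,10 & \pa{-4,2,4,-2} & 6,2,-6\\
{[6,-16,8,-15,11]} & 13,-11,12,-9,-5 & \pa{1,-1} & -2\\
\pa{12,13,9,17} & 1,-4,8 & \pa{0} & \text{none}
\end{array}$$
This is a $(G,H)$-starter. Its paths have weights $5,5,5,3,2$, so Lemma~\ref{lem:starter} applies.
\end{proof}

\begin{cor}\label{cor:coprime}
Let $m$ be odd, let $n$ be divisible by $4$ or $6$, and let $t\ge2$ satisfy $t\mid mn$ and $\gcd(n,t)=1$. Then $(m,n,t)$ is solvable.
\end{cor}

\begin{proof}
Here $t\mid m$. Let $p$ be a prime divisor of $t$. By Lemma~\ref{lem:blow} with $s=m/p$ and $r=t/p$, it suffices to solve $(p,n,p)$. If $p=3$, then $n\ne6$, and Theorem~\ref{thm:BWZ} applies. So let $p\ge5$.

For each $k\in\{4,6,8\}$, the triple $(p,k,p)$ is solvable. This follows from Lemmas~\ref{lem:split} and~\ref{lem:tensor} if $p\ge k$, and from Lemma~\ref{lem:parabola} or~\ref{lem:85} otherwise.

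Any other admissible $n$ can be written as $n=ku$ with $k\in\{4,6\}$ and $u\ge3$. Grouping the parts $k$ at a time decomposes $K_{n[p]}^*$ into two spanning subdigraphs: a union of $u$ disjoint copies of $K_{k[p]}^*$, and a copy of $K_{u[kp]}^*$. The first has a $\dC_p$-factorization by the previous paragraph. The second has one by Proposition~\ref{pro:even}, as $kp$ is even.
\end{proof}

\section{$\dC_t$-factorizations of $K_{4[m]}^*$ with $\gcd(4,t)=4$}\label{sec:four}

In this section and the next, $m\ge3$ is odd, and $x_y$ stands for the pair $(x,y)$. Let $J=\{2,4,\ldots,m-3\}\subseteq\ZZ_m$, so that $J$ is empty when $m=3$. The sets $J$, $-J$, and $\{0,\pm1\}$ partition $\ZZ_m$, and $J+1=-J$.

\begin{lemma}\label{lem:four}
If $r\mid m$, then $(m,4,4r)$ is solvable.
\end{lemma}

\begin{proof}
Let $G=\ZZ_3\times\ZZ_m$ and $H=\{0\}\times\ZZ_m$. Take the following paths, where $j$ runs through $J$.
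$$\begin{array}{l|l}
\text{path} & \text{differences}\\ \hline
\pa{0_{-j},\,1_{j+1},\,2_{2-j}} & 1_{1+2j},\ 1_{1-2j}\\
\pa{1_{j},\,0_{-j-1},\,2_{2+j}} & 2_{1-2(j+1)},\ 2_{1+2(j+1)}\\ \hline
\pa{0_{-1},\,1_0,\,0_1} & 1_1,\ 2_1\\
\pa{1_{-1},\,2_2,\,1_1} & 1_3,\ 2_{-1}\\
\pa{2_1,\,0_0,\,2_3} & 1_{-1},\ 2_3
\end{array}$$
The vertices $0_y,1_y,2_{2+y}$ and the differences $1_{1+2y},2_{1+2y}$ each occur exactly once. They occur in the first two rows if $y\in J\cup-J$, and in the last three rows if $y\in\{0,\pm1\}$. Since $m$ is odd, we have a $(G,H)$-starter. It consists of $m$ paths of weight $4$. Put them into classes of $r$ paths each, and apply Lemma~\ref{lem:starter}.
\end{proof}

\section{$\dC_t$-factorizations of $K_{6[m]}^*$ with $\gcd(6,t)\in\{3,6\}$}\label{sec:six}

\begin{lemma}\label{lem:six}
The following triples are solvable:
\begin{enumerate}[(a)]
\item $(m,6,6r)$ for every divisor $r$ of $m$, and
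\item $(m,6,3m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\ZZ_5\times\ZZ_m$ and $H=\{0\}\times\ZZ_m$. For $j\in J$, take the path
$$\pa{1_j,\,2_{2j},\,0_j,\,3_{2j},\,4_j},\qquad\text{with differences } 1_j,\ 3_{-j},\ 3_j,\ 1_{-j},$$
and its image under $v\mapsto-v$. These $m-3$ paths have weight $6$. For every $y\notin\{0,\pm1\}$, they use each of the vertices $0_y,1_y,2_{2y},3_{2y},4_y$ and each of the differences $1_y,2_y,3_y,4_y$ exactly once. Each of the two sets of three paths below does the same for $y\in\{0,\pm1\}$, and so completes a $(G,H)$-starter.
$$\begin{array}{c|l|l}
 & \text{path} & \text{differences}\\ \hline
\text{(a)} & \pa{3_{-2},2_{-2},1_{-1},4_{-1},1_0} & 4_0,\ 4_1,\ 3_0,\ 2_1\\
 & \pa{2_2,3_2,4_1,1_1,0_0} & 1_0,\ 1_{-1},\ 2_0,\ 4_{-1}\\
 & \pa{4_0,0_1,2_0,0_{-1},3_0} & 1_1,\ 2_{-1},\ 3_{-1},\ 3_1\\ \hline
\text{(b)} & \pa{3_{-2},2_{-2},1_{-1},4_{-1},1_0,0_{-1},3_0,0_0} & 4_0,\ 4_1,\ 3_0,\ 2_1,\ 4_{-1},\ 3_1,\ 2_0\\
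 & \pa{2_2,3_2,4_1} & 1_0,\ 1_{-1}\\
 & \pa{1_1,4_0,0_1,2_0} & 3_{-1},\ 1_1,\ 2_{-1}
\end{array}$$
In (a), all $m$ paths have weight $6$, and we put them into classes of $r$ paths each. In (b), the three new paths have weights $9$, $4$, and $5$. We place the first in one class and the other two in a second class, and add $(m-3)/2$ paths of weight $6$ to each class. Both classes then have weight $3m$. In either case Lemma~\ref{lem:starter} applies.
\end{proof}

\begin{lemma}\label{lem:triangles}
The triple $(m,6,3)$ is solvable.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BWZ}, we may assume that $3\nmid m$. Write $m=2k+1$, and let $G=\ZZ_{5m}$ and $H=5G$. Take the following triangles and paths, where $1\le i\le k$ and $1\le j\le k-1$.
$$\begin{array}{l|l}
 & \text{differences}\\ \hline
{[-10i,\ 18+10i,\ 26+30i]} & 18+20i,\ \ 8+20i,\ \ -26-40i\\
{[5-10i,\ 7+10i,\ 19+30i]} & 2+20i,\ \ 12+20i,\ \ -14-40i\\
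\pa{41+30i,\ 7-10i} & -34-40i\\
\pa{34+30j,\ 28-10j} & -6-40j\\
{[19,33,7]} & 14,\ -26,\ 12\\
\pa{34,0},\ \pa{23,41} & -34,\ 18
\end{array}$$
To see that this is a $(G,H)$-starter, sort the vertices and the differences by their residues modulo $5$. Using $10k=-5$ in $G$, write the members of each class in the form $a+bz$, as follows.
$$\begin{array}{l|l|l|l|l}
 & a+bz & \text{members} & \text{values of } z & \text{range of } z\\ \hline
\text{vertices} & -5z & -10i,\ 5-10i,\ 0 & 2i,\ 2i-1,\ 0 & 0,\ldots,2k\\
 & 26+15z & 26+30i,\ 41+30i,\ 41 & 2i,\ 2i+1,\ 1 & 1,\ldots,2k+1\\
 & 7+10z & 7+10i,\ 7-10i,\ 7 & i,\ -i,\ 0 & -k,\ldots,k\\
 & 18+10z & 18+10i,\ 28-10j,\ 23,\ 33 & i,\ 1-j,\ k+1,\ k+2 & 2-k,\ldots,k+2\\
 & 19+15z & 19+30i,\ 34+30j,\ 19,\ 34 & 2i,\ 2j+1,\ 0,\ 1 & 0,\ldots,2k\\ \hline
\text{diffs.} & -14-20z & -14-40i,\ -34-40i,\ -34 & 2i,\ 2i+1,\ 1 & 1,\ldots,2k+1\\
 & 2+10z & 2+20i,\ 12+20i,\ 12 & 2i,\ 2i+1,\ 1 & 1,\ldots,2k+1\\
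 & 8+10z & 8+20i,\ 18+20i,\ 18 & 2i,\ 2i+1,\ 1 & 1,\ldots,2k+1\\
 & -26-20z & -26-40i,\ -6-40j,\ -26,\ 14 & 2i,\ 2j-1,\ 0,\ 2k-1 & 0,\ldots,2k
\end{array}$$
In every row, $z$ takes $m$ consecutive values, once each, and $b/5$ is coprime to $m$. So each row lists the coset $a+H$ without repetition, as required. All paths have weight $3$, and Lemma~\ref{lem:starter} applies.
\end{proof}

\begin{cor}\label{cor:six}
If $t\mid 6m$ and $\gcd(6,t)\in\{3,6\}$, then $(m,6,t)$ is solvable.
\end{cor}

\begin{proof}
We have $t=6r$ or $t=3r$ for a divisor $r$ of $m$. The case $t=6r$ is Lemma~\ref{lem:six}(a), and the case $t=3$ is Lemma~\ref{lem:triangles}. If $t=3r$ with $r\ge3$, then $(r,6,3r)$ is solvable by Lemma~\ref{lem:six}(b). Lemma~\ref{lem:blow} with $s=m/r$ now enlarges the parts to size $m$ while keeping the cycle length.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and concluding remarks}\label{sec:end}

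\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $\dC_t$-factor partitions the $mn$ vertices into sets of size $t$, and $K_{2[m]}^*$ is bipartite. So the stated conditions are necessary.

Assume that they hold. If $m(n-1)$ is even, apply Proposition~\ref{pro:even}. Otherwise $m\ge3$ is odd and $n$ is even; put $g=\gcd(n,t)$. If $g=1$, then (iii) holds, and Corollary~\ref{cor:coprime} applies. If $(n,g)=(4,4)$, then $t=4r$ with $r\mid m$, and Lemma~\ref{lem:four} applies. If $(n,g)$ is $(6,3)$ or $(6,6)$, use Corollary~\ref{cor:six}. All other cases are covered by Proposition~\ref{pro:gcd}.
\end{proof}

Franceti\'{c} and \v{S}ajna conjecture that Theorem~\ref{thm:main} remains true without assumptions (i)--(iii). In \cite[Section 10]{FraSaj} they reduce this conjecture to two families of triples. One is $(m,6,3)$ for primes $m\ge41$, and it is settled by Lemma~\ref{lem:triangles}. The other is $(p,2q,p)$ for an odd prime $p$ and a prime $q\ge5$.

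Our method also covers part of the second family. A pair of orthogonal Latin squares of order $n$ exists for every $n\ne2,6$ \cite{BSP}, and yields a $\dC_3$-factorization of $\dC_3\wr\bar K_n$. Rename the vertices so that one factor consists of the triangles on the sets $\ZZ_3\times\{x\}$. The other $n-1$ factors then give a three-column array as in the proof of Lemma~\ref{lem:tensor}. By Lemmas~\ref{lem:split} and~\ref{lem:parabola}, the triple $(p,2q,p)$ is therefore solvable whenever $p\ge2q-1$. The triples with $5\le p<2q-1$ and $p\ne q$ are not settled here.

\begin{thebibliography}{99}

\bibitem{AdaBry} P. Adams and D. Bryant, Resolvable directed cycle systems of all indices for cycle length 3 and 4, unpublished.

\bibitem{AlsHag} B. Alspach and R. H\"{a}ggkvist, Some observations on the Oberwolfach problem, \emph{J. Graph Theory} {\bf 9} (1985), 177--187.

\bibitem{ASSW} B. Alspach, P. J. Schellenberg, D. R. Stinson, and D. Wagner, The Oberwolfach problem and factors of uniform odd length cycles, \emph{J. Combin. Theory Ser. A} {\bf 52} (1989), 20--43.

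\bibitem{BenWeiZhu} F. E. Bennett, R. Wei, and L. Zhu, Resolvable Mendelsohn triple systems with equal sized holes, \emph{J. Combin. Des.} {\bf 5} (1997), 329--340.

\bibitem{BenZha} F. E. Bennett and X. Zhang, Resolvable Mendelsohn designs with block size 4, \emph{Aequationes Math.} {\bf 40} (1990), 248--260.

\bibitem{BerGerSot} J.-C. Bermond, A. Germa, and D. Sotteau, Resolvable decomposition of $K_n^*$, \emph{J. Combin. Theory Ser. A} {\bf 26} (1979), 179--185.

\bibitem{BSP} R. C. Bose, S. S. Shrikhande, and E. T. Parker, Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture, \emph{Canad. J. Math.} {\bf 12} (1960), 189--203.

\bibitem{BDPT} A. C. Burgess, P. Danziger, A. Pastine, and T. Traetta, Constructing uniform 2-factorizations via row-sum matrices: solutions to the Hamilton--Waterloo problem, arXiv:2209.11137.

\bibitem{BurFraSaj} A. Burgess, N. Franceti\'{c}, and M. \v{S}ajna, On the directed Oberwolfach problem with equal cycle lengths: the odd case, \emph{Australas. J. Combin.} {\bf 71} (2018), 272--292.

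\bibitem{BurSaj} A. Burgess and M. \v{S}ajna, On the directed Oberwolfach problem with equal cycle lengths, \emph{Electron. J. Combin.} {\bf 21} (2014), P1.15.

\bibitem{FraSaj} N. Franceti\'{c} and M. \v{S}ajna, On the directed Oberwolfach problem for complete symmetric equipartite digraphs and uniform-length cycles, arXiv:2303.04308.

\bibitem{HofSch} D. G. Hoffman and P. J. Schellenberg, The existence of $C_k$-factorizations of $K_{2n}-F$, \emph{Discrete Math.} {\bf 97} (1991), 243--250.

\bibitem{Lac} A. Lacaze-Masmonteil, Completing the solution of the directed Oberwolfach problem with cycles of equal length, \emph{J. Combin. Des.} {\bf 32} (2024), 5--30.

\bibitem{Liu} J. Liu, The equipartite Oberwolfach problem with uniform tables, \emph{J. Combin. Theory Ser. A} {\bf 101} (2003), 20--34.

\bibitem{Ng} L. L. Ng, Hamiltonian decomposition of complete regular multipartite digraphs, \emph{Discrete Math.} {\bf 177} (1997), 279--285.

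\bibitem{Til} T. W. Tillson, A Hamiltonian decomposition of $K_{2m}^*$, $2m\ge8$, \emph{J. Combin. Theory Ser. B} {\bf 29} (1980), 68--74.

\end{thebibliography}

\end{document}
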